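\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MT}{\ensuremath{\mathbf{MT_0}}}
\newcommand{\MID}{\ensuremath{\mathbf{MID}}}
\newcommand{\MD}{\ensuremath{\mathbf{MD}}}
\newcommand{\MDe}{\ensuremath{\mathbf{MD}^+}}
\newcommand{\MDor}{\ensuremath{\mathbf{MD}^\vee}}
\newcommand{\K}{\ensuremath{\mathbf{K}}}
\newcommand{\dep}{\mathord{=}}
\newcommand{\Th}{\mathrm{Th}}

\title{Modal Dependence Logics: Completeness without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B45, 03B60, 03B55}
\keywords{dependence logic, team semantics, inquisitive logic, modal logic, completeness}

\begin{document}

\begin{abstract}
Yang axiomatized five modal dependence logics and proved completeness by means of disjunctive normal forms. We give a proof that constructs no normal form. It rests on one lemma: if a set of formulas has the disjunction property and is closed under consequence from a single premise, then each of its members is derivable from a classical member. The same argument covers all five logics and yields strong completeness directly.
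\end{abstract}

\maketitle

\emph{Modal dependence logic} \cite{V08} is the modal counterpart of V\"a\"an\"anen's dependence logic \cite{V07}. Its formulas are evaluated, in the manner of Hodges \cite{Hodges}, at sets of worlds, called \emph{teams}. The atom $\dep(p_1,\dots,p_k,q)$ says that on the team the truth value of $q$ is a function of those of $p_1,\dots,p_k$. Allowing compound arguments in these atoms, and adding the intuitionistic disjunction and implication of inquisitive logic \cite{CR}, leads to the logic \MT. Its fragments \MID, \MDor, \MDe{} and \MD{} are defined below.

The logics \MD{} and \MDe{} were axiomatized by Sano and Virtema \cite{SV} and by Hannula \cite{Hannula}, and modal team logic with Boolean negation by L\"uck \cite{Lueck}. Yang \cite{Yang} gave systems for all five logics. Her main result is that the Hilbert-style systems of \MT{} and \MID{} derive every valid entailment $\phi\models\psi$ \cite[Theorem 2.8]{Yang}. The proof adapts the method of \cite{CR}. Each formula is translated into a disjunction of classical formulas, an implication receiving one disjunct for every function from the disjuncts of its antecedent to those of its consequent. The translation is shown to be provably equivalent to the original. A semantic splitting property then reduces entailments between such disjunctions to entailments of the modal logic \K. Infinite sets of premises need a further argument, such as the selection of one disjunct from each premise in \cite[Section 4]{CIY}, or the passage through first-order dependence logic that \cite{Yang} uses for the logics without implication. For \MD{} and \MDe, the translation is replaced by the theory of realizations from \cite{YV}.

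In this paper we replace all these steps by Lindenbaum's lemma and one induction. Call a set of formulas \emph{prime} if it is closed under consequence from a single premise and contains a disjunct of each disjunction in it. We show that \emph{a prime set is determined by its classical members}. The formulas true on a team form a prime set. So, given a prime theory, any team that agrees with it on classical formulas agrees with it on all formulas, and the canonical model of \K{} contains such a team. The induction is short because prime sets need not be closed under conjunction. This makes them stable under taking preimages, which disposes of $\wedge$, $\otimes$, $\Box$ and $\Diamond$ at once and leaves implication as the only case needing an argument.

Several ingredients are known. Prime sets are the complements of lattice ideals, or grills in the sense of Choquet \cite{Choquet}, and our Lindenbaum lemma is the prime filter theorem. The reduction to \K{} is as in \cite{Yang}. The use of the Kreisel--Putnam axiom to preserve primeness when a premise is added is familiar from the study of that logic (see \cite{Gabbay}). The closest completeness argument we know is Grilletti's \cite{Grilletti}, which uses theories with the disjunction property in place of normal forms, for a first-order language whose implications have only classical antecedents. For propositional inquisitive logic, an algebraic form of the determination by classical formulas appears in \cite{BGH}. Our contribution is the direct proof of this determination, with unrestricted antecedents.

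Section \ref{sec:prel} fixes the semantics and states the standard theorem on \K{} that we quote. Section \ref{sec:mt} proves the main theorem, and Sections \ref{sec:mdor} and \ref{sec:md} adapt the proof to the logics without implication. Section \ref{sec:concl} compares it with the earlier proof.

\section{Preliminaries}\label{sec:prel}

The formulas of \MT{} are given by
\[
\phi::=p\mid\bot\mid\phi\wedge\phi\mid\phi\otimes\phi\mid\phi\to\phi\mid\Box\phi\mid\Diamond\phi\mid\phi\vee\phi\mid\dep(\alpha_1,\dots,\alpha_k,\beta),
\]
where $k\ge0$ and $\alpha_1,\dots,\alpha_k,\beta$ are \emph{classical}, that is, contain neither $\vee$ nor a dependence atom. The letters $\alpha,\beta,\gamma$ always denote classical formulas. We put $\neg\phi:=\phi\to\bot$, and the empty conjunction is $\neg\bot$. The logic \MID{} is the fragment without $\otimes$.

Let $(W,R,V)$ be a Kripke model. For $w\in W$, we write $w\models\alpha$ for ordinary truth, with $\otimes$ read as disjunction. A \emph{team} is a set $X\subseteq W$, and $R(X)$ is the set of successors of its members. We write $XRY$ if $Y\subseteq R(X)$ and every member of $X$ has a successor in $Y$.

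\begin{definition}
Satisfaction on a team $X$ is defined by the following clauses.
\begin{itemize}
\item $X\models p$ iff $X\subseteq V(p)$, and $X\models\bot$ iff $X=\emptyset$.
\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$.
\item $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$.
\item $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.
\item $X\models\phi\to\psi$ iff every $Y\subseteq X$ that satisfies $\phi$ satisfies $\psi$.
\item $X\models\Box\phi$ iff $R(X)\models\phi$.
\item $X\models\Diamond\phi$ iff $Y\models\phi$ for some $Y$ with $XRY$.
\item $X\models\dep(\alpha_1,\dots,\alpha_k,\beta)$ iff any two worlds of $X$ that agree on $\alpha_1,\dots,\alpha_k$ agree on $\beta$.
\end{itemize}
We put $\Th(X)=\{\phi\mid X\models\phi\}$. We write $\Gamma\models\psi$ if, in every model, every team satisfying all of $\Gamma$ satisfies $\psi$.
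\end{definition}

Immediate inductions give the three basic properties of team semantics.
\begin{description}
\item[Empty team] $\emptyset\models\phi$.
\item[Downward closure] If $X\models\phi$ and $Y\subseteq X$, then $Y\models\phi$.
\item[Flatness] $X\models\alpha$ iff $w\models\alpha$ for all $w\in X$.
\end{description}

Let \K{} be the least set of classical formulas that contains the instances of tautologies, $\Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)$ and $\Diamond\alpha\leftrightarrow\neg\Box\neg\alpha$, and is closed under modus ponens and necessitation. We use the canonical model theorem, which holds for any complete choice of Boolean primitives.

\begin{theorem}[{\cite[Section 4.2]{BRV}}]\label{thm:K}
There is a Kripke model $\mathfrak M_c$ with the following property. For a set $A$ of classical formulas, let $X_A$ be the set of worlds of $\mathfrak M_c$ at which all of $A$ is true. If $\beta$ is true at every world of $X_A$, then $\gamma\to\beta$ belongs to \K{} for some finite conjunction $\gamma$ of members of $A$.
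\end{theorem}

\section{Axiomatizations}

\subsection{\MT{} and \MID}\label{sec:mt}

The following are the systems of \cite[Definition 2.3]{Yang}, with the axioms regrouped.

\begin{definition}
The system of \MT{} has the rules of modus ponens and necessitation, and these axioms:
\begin{enumerate}
\item[(A1)] the schemes of intuitionistic propositional logic for $\bot,\wedge,\vee,\to$;
\item[(A2)] $(\alpha\to\phi\vee\psi)\to(\alpha\to\phi)\vee(\alpha\to\psi)$;
\item[(A3)] $\neg\neg\alpha\to\alpha$;
\item[(A4)] $\dep(\alpha_1,\dots,\alpha_k,\beta)\leftrightarrow\big(\bigwedge_{i}(\alpha_i\vee\neg\alpha_i)\to\beta\vee\neg\beta\big)$;
\item[(A5)] $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$, \ $\Box(\phi\to\psi)\to(\Diamond\phi\to\Diamond\psi)$,\\
$(\Diamond\phi\to\Box\psi)\to\Box(\phi\to\psi)$;
\item[(A6)] $\neg\Diamond\bot$, \ $\neg\Box\alpha\to\Diamond\neg\alpha$;
\item[(A7)] $\Box(\phi\vee\psi)\to\Box\phi\vee\Box\psi$, \ $\Diamond(\phi\vee\psi)\to\Diamond\phi\vee\Diamond\psi$;
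\item[(A8)] $\phi\to\phi\otimes\psi$, \ $\phi\otimes\psi\to\psi\otimes\phi$, \ $\phi\otimes(\psi\otimes\chi)\to(\phi\otimes\psi)\otimes\chi$;
\item[(A9)] $(\phi\to\alpha)\to((\psi\to\alpha)\to(\phi\otimes\psi\to\alpha))$;
\item[(A10)] $(\phi\to\chi)\to((\psi\to\theta)\to(\phi\otimes\psi\to\chi\otimes\theta))$;
\item[(A11)] $\phi\otimes(\psi\vee\chi)\to(\phi\otimes\psi)\vee(\phi\otimes\chi)$.
\end{enumerate}
The system of \MID{} omits (A8)--(A11). We write $\Gamma\vdash\psi$ if $\delta\to\psi$ is a theorem for some finite conjunction $\delta$ of members of $\Gamma$.
\end{definition}

Fix one of the two systems; for \MID, ignore every mention of $\otimes$. A \emph{basic operation} is a map sending a formula $\theta$ to one of
\[
\chi\wedge\theta,\quad\theta\wedge\chi,\quad\chi\otimes\theta,\quad\theta\otimes\chi,\quad\Box\theta,\quad\Diamond\theta,\quad\alpha\to\theta,
\]
for a fixed $\chi$ or $\alpha$.

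\begin{proposition}\label{prop:basic}
Every basic operation $O$ is monotone, meaning that $\phi\vdash\psi$ implies $O\phi\vdash O\psi$, and satisfies $O(\phi\vee\psi)\vdash O\phi\vee O\psi$.
\end{proposition}
\begin{proof}
Monotonicity is given by (A1), by (A10), and by (A5) with necessitation. Distribution is given by (A1), (A2), (A7), and (A11) with the commutativity in (A8).
\end{proof}

The soundness check is routine. We include it so as to use no result of \cite{Yang}.

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash\psi$, then $\Gamma\models\psi$.
\end{theorem}
\begin{proof}
Both rules preserve validity, and the empty team satisfies everything. By downward closure, the nonempty teams ordered by $\supseteq$ form an intuitionistic Kripke model, which gives (A1). For (A2), note that $X\models\alpha\to\theta$ iff $\{w\in X\mid w\models\alpha\}\models\theta$. Axioms (A3) and (A6) are classical and valid in the ordinary sense, so flatness applies. Axiom (A4) holds because $\alpha\vee\neg\alpha$ says that $\alpha$ has a constant truth value on the team. Axioms (A7)--(A11) are read off the clauses, using for (A9) that a union of teams satisfying $\alpha$ satisfies $\alpha$.

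The first two schemes in (A5) hold because, for $Y\subseteq X$, both $R(Y)$ and every $Z$ with $YRZ$ are included in $R(X)$. For the third, let $X\models\Diamond\phi\to\Box\psi$, and let $Y\subseteq R(X)$ satisfy $\phi$. The set $Z$ of worlds of $X$ with a successor in $Y$ has $ZRY$. Hence $Z\models\Box\psi$, and $Y\subseteq R(Z)$ satisfies $\psi$.
\end{proof}

We now turn to completeness. A \emph{theory} is a set $\Gamma$ that contains every $\psi$ with $\Gamma\vdash\psi$.

\begin{definition}
A set $P$ of formulas is \emph{prime} if
\begin{enumerate}
\item[(P1)] $\phi\in P$ and $\phi\vdash\psi$ imply $\psi\in P$;
\item[(P2)] $\phi\vee\psi\in P$ implies $\phi\in P$ or $\psi\in P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:examples}
The following sets are prime:
\begin{enumerate}
\item[(a)] $\Th(X)$, for any team $X$;
\item[(b)] $\{\theta\mid\Gamma,\theta\nvdash\psi\}$, for any $\Gamma$ and $\psi$;
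\item[(c)] $O^{-1}P=\{\theta\mid O\theta\in P\}$, for $P$ prime and $O$ a basic operation.
\end{enumerate}
\end{lemma}
\begin{proof}
Use, respectively, soundness with the clause for $\vee$, disjunction elimination, and Proposition \ref{prop:basic}.
\end{proof}

\begin{lemma}[Lindenbaum]\label{lem:lind}
If a theory $\Gamma$ is included in a prime set $P$, then $\Gamma\subseteq\Delta\subseteq P$ for some prime theory $\Delta$.
\end{lemma}
\begin{proof}
By Zorn's lemma, there is a maximal theory $\Delta$ between $\Gamma$ and $P$. Suppose that it contains $\phi_0\vee\phi_1$ but neither disjunct. Each $\Delta\cup\{\phi_i\}$ then has a consequence outside $P$. By (P1), there is $\delta\in\Delta$ with $\delta\wedge\phi_0\notin P$ and $\delta\wedge\phi_1\notin P$. But $\delta\wedge(\phi_0\vee\phi_1)\in\Delta\subseteq P$, so $\{\theta\mid\delta\wedge\theta\in P\}$ is not prime, contrary to Lemma \ref{lem:examples}(c).
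\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Classical Witnesses]\label{lem:main}
If $P$ is prime and $\phi\in P$, then $\alpha\vdash\phi$ for some classical $\alpha\in P$. Consequently, two prime sets with the same classical members are equal.
\end{lemma}
\begin{proof}
The second claim follows from the first by (P1). We prove the first, for all $P$ at once, by induction on the number of dependence atoms in $\phi$ and then on its length. Variables and $\bot$ are classical. For a disjunction use (P2), and for a dependence atom pass to its equivalent in (A4).

If $\phi=O\psi$, where $O$ is $\Box$ or $\Diamond$, apply the induction hypothesis to $\psi\in O^{-1}P$. It gives $\alpha\vdash\psi$ with $O\alpha\in P$, and $O\alpha\vdash\phi$ by monotonicity. If $\phi=\psi\wedge\chi$ or $\phi=\psi\otimes\chi$, take this step twice, replacing first $\psi$ and then $\chi$.

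Let $\phi=\psi\to\chi$. By Lemma \ref{lem:lind}, applied to the consequences of $\phi$, we may shrink $P$ and assume that it is a theory. Let $A$ be the set of its classical members. As $A$ is closed under finite conjunctions, it suffices to show that $A\vdash\phi$. Suppose not. Then $\psi$ lies in the prime set $\{\theta\mid A,\theta\nvdash\chi\}$, so the induction hypothesis gives a classical $\alpha$ with
\[
\alpha\vdash\psi\quad\text{and}\quad A,\alpha\nvdash\chi.
\]
Since $\phi\vdash\alpha\to\chi$, the formula $\chi$ lies in the prime set $\{\theta\mid(\alpha\to\theta)\in P\}$. The induction hypothesis now gives a classical $\beta$ with
\[
\beta\vdash\chi\quad\text{and}\quad(\alpha\to\beta)\in P.
\]
But $\alpha\to\beta$ is classical, so it belongs to $A$. Hence $A,\alpha\vdash\chi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:classical}
For a set $A$ of classical formulas, $X_A\models\beta$ implies $A\vdash\beta$.
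\end{lemma}
\begin{proof}
By flatness and Theorem \ref{thm:K}, it suffices to derive the axioms of \K. On classical formulas, (A1), (A3), (A8) and (A9) provide the usual axioms of classical propositional logic, with $\otimes$ as disjunction. The axiom for $\Box$ is in (A5). Also by (A5), $\Box\neg\alpha\vdash\Diamond\alpha\to\Diamond\bot$, so $\Diamond\alpha\vdash\neg\Box\neg\alpha$ by (A6). Conversely, $\neg\Box\neg\alpha\vdash\Diamond\neg\neg\alpha\vdash\Diamond\alpha$ by (A6), (A3) and monotonicity.
\end{proof}

Yang's theorem is the case $\Gamma=\{\phi\}$ of the following.

\begin{theorem}[Strong Completeness]\label{thm:main}
In \MT{} and in \MID, $\Gamma\models\psi$ implies $\Gamma\vdash\psi$, for every set $\Gamma$ of formulas.
\end{theorem}
\begin{proof}
Suppose $\Gamma\nvdash\psi$. The consequences of $\Gamma$ lie in the prime set $\{\theta\mid\theta\nvdash\psi\}$, so by Lemma \ref{lem:lind} there is a prime theory $\Delta\supseteq\Gamma$ with $\psi\notin\Delta$. Let $A$ be the set of its classical members. By flatness and Lemma \ref{lem:classical}, the prime sets $\Delta$ and $\Th(X_A)$ have the same classical members. By Lemma \ref{lem:main} they are equal. Thus $X_A$ satisfies $\Gamma$ but not $\psi$.
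\end{proof}

\subsection{\MDor}\label{sec:mdor}

The language of \MDor{} has no implication. Instead it has a primitive negation $\neg\alpha$ of classical formulas, with the same meaning as before. In \K{} we read $\alpha\to\beta$ as $\neg\alpha\otimes\beta$. For $v\in\{0,1\}^k$, let $\alpha^v$ be the conjunction of the $\alpha_i$ with $v_i=1$ and the $\neg\alpha_i$ with $v_i=0$. We write the natural deduction system of \cite[Definition 2.10]{Yang} in sequent notation.

\begin{definition}
The system of \MDor{} has the following rules.
\begin{enumerate}
\item[(R1)] Introduction and elimination for $\wedge$; \ $\bot\vdash\phi$; \ $\alpha,\neg\alpha\vdash\bot$; \ $\neg\neg\alpha\vdash\alpha$; \ if $\Gamma,\alpha\vdash\bot$, then $\Gamma\vdash\neg\alpha$.
\item[(R2)] The implications (A8), read as rules; \ if $\Gamma,\phi\vdash\alpha$ and $\Gamma,\psi\vdash\alpha$, then $\Gamma,\phi\otimes\psi\vdash\alpha$; \ if $\Gamma,\psi\vdash\chi$, then $\Gamma,\phi\otimes\psi\vdash\phi\otimes\chi$.
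\item[(R3)] If $\phi_1,\dots,\phi_n\vdash\psi$ with $n\ge0$, then $\Box\phi_1,\dots,\Box\phi_n\vdash\Box\psi$; \ if $\phi\vdash\psi$, then $\Diamond\phi\vdash\Diamond\psi$; \ $\neg\Box\alpha\dashv\vdash\Diamond\neg\alpha$.
\item[(R4)] Introduction and elimination for $\vee$; \ the implications (A7) and (A11), read as rules; \ $\dep(\alpha_1,\dots,\alpha_k,\beta)\dashv\vdash\bigotimes_v\big(\alpha^v\wedge(\beta\vee\neg\beta)\big)$.
\end{enumerate}
\end{definition}

These rules are sound by the clauses, flatness and the empty team property; downward closure lets the side premises $\Gamma$ pass to subteams. The last formula in (R4) says that $\beta$ is constant on each part $\{w\in X\mid w\models\alpha^v\}$ of the team, as the atom does.

On classical formulas, (R1) and (R2) contain classical natural deduction. The first rule in (R3) gives necessitation and the \K{} axiom for $\Box$, and the others give $\Diamond\alpha\dashv\vdash\Diamond\neg\neg\alpha\dashv\vdash\neg\Box\neg\alpha$. So Lemma \ref{lem:classical} holds for every system containing (R1)--(R3).

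\begin{theorem}[Strong Completeness]
In \MDor, $\Gamma\models\psi$ iff $\Gamma\vdash\psi$.
\end{theorem}
\begin{proof}
For the basic operations other than $\theta\mapsto(\alpha\to\theta)$, Proposition \ref{prop:basic} is immediate from the rules. The proofs of Lemmas \ref{lem:examples}--\ref{lem:main} and Theorem \ref{thm:main} therefore apply, with the implication case deleted and with (R4) in place of (A4).
\end{proof}

\subsection{\MD{} and \MDe}\label{sec:md}

The logic \MDe{} is \MDor{} without $\vee$. In \MD, moreover, dependence atoms have only variables as arguments. A \emph{context} $C[\cdot]$ is a composite, possibly empty, of basic operations for $\wedge$, $\otimes$, $\Box$ and $\Diamond$.

\begin{definition}
The systems of \MDe{} and \MD{} consist of (R1)--(R3) and the following rules, for the atoms available in the language.\footnote{These are the systems of \cite[Definition 2.18]{Yang}. In the arXiv version, that definition does not list the additional rules for $\neg$ and $\Diamond$ introduced for \MDor, but the accompanying proofs use them, so we include them.}
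\begin{enumerate}
\item[(R5)] $\alpha\vdash\dep(\alpha)$ and $\neg\alpha\vdash\dep(\alpha)$.
\item[(R6)] If $\Gamma,\dep(\alpha_1),\dots,\dep(\alpha_k)\vdash\dep(\beta)$, then $\Gamma\vdash\dep(\alpha_1,\dots,\alpha_k,\beta)$.
\item[(R7)] $\dep(\alpha_1,\dots,\alpha_k,\beta),\dep(\alpha_1),\dots,\dep(\alpha_k)\vdash\dep(\beta)$.
\item[(R8)] If $\Gamma,C[\alpha]\vdash\theta$ and $\Gamma,C[\neg\alpha]\vdash\theta$, then $\Gamma,C[\dep(\alpha)]\vdash\theta$.
\end{enumerate}
\end{definition}

Rules (R5)--(R7) are sound by the validity of (A4) and downward closure. By induction on $C$, a team satisfies $C[\dep(\alpha)]$ iff it satisfies $C[\alpha]$ or $C[\neg\alpha]$, so (R8) is sound too.

\begin{theorem}[Strong Completeness]\label{thm:md}
In \MDe{} and in \MD, $\Gamma\models\psi$ iff $\Gamma\vdash\psi$.
\end{theorem}
\begin{proof}
In the definition of a prime set, replace (P2) by
\begin{enumerate}
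\item[(P2$'$)] $C[\dep(\alpha)]\in P$ implies $C[\alpha]\in P$ or $C[\neg\alpha]\in P$.
\end{enumerate}
Lemma \ref{lem:examples} still holds: (a) by soundness and the observation just made, (b) by (R8), and (c) because basic operations are monotone and contexts compose. In the proof of Lemma \ref{lem:lind}, read $C[\dep(\alpha)]$, $C[\alpha]$ and $C[\neg\alpha]$ for $\phi_0\vee\phi_1$, $\phi_0$ and $\phi_1$. The proof of Theorem \ref{thm:main} is unchanged. It remains to treat a dependence atom $d=\dep(\alpha_1,\dots,\alpha_k,\beta)\in P$ in Lemma \ref{lem:main}. For $k=0$, use (P2$'$) and (R5).

Let $k\ge1$. By (R5) and (R7), we have $d,\alpha^v\vdash\alpha^v\wedge\dep(\beta)$ for each $v$. Start from the tautology $\bigotimes_v\alpha^v$ and replace its disjuncts one at a time, using the last rule of (R2) and commutativity. This gives $d\vdash\bigotimes_v(\alpha^v\wedge\dep(\beta))$, so the latter formula is in $P$. Applying (P2$'$) to each occurrence of $\dep(\beta)$ in turn, we find in $P$ a classical formula
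\[
\gamma=\bigotimes_v(\alpha^v\wedge\beta_v),\qquad\beta_v\in\{\beta,\neg\beta\}.
\]
(This is a realization of $d$ in the sense of \cite{YV}.) For each $v$, classical propositional logic gives $\gamma,\alpha^v\vdash\beta_v$, and so $\gamma,\alpha^v\vdash\dep(\beta)$ by (R5). Rule (R8) with the empty context, applied to each $\alpha_i$ in turn, yields $\gamma,\dep(\alpha_1),\dots,\dep(\alpha_k)\vdash\dep(\beta)$. Hence $\gamma\vdash d$ by (R6).
\end{proof}

The proof also gives \cite[Theorem 2.23]{Yang}: valid formulas can be derived without (R7), and with (R8) restricted to the empty context. Indeed, if $\psi$ is valid, Lemma \ref{lem:main} for $\Th(X_\emptyset)$ gives $\alpha\vdash\psi$ with $X_\emptyset\models\alpha$, and Lemma \ref{lem:classical} gives $\vdash\alpha$. Neither of the two derivations constructed uses an omitted rule.

\section{Concluding remarks}\label{sec:concl}

For \MT{} and \MID, the argument dispenses with the translation into normal form, the derivation of its correctness, and the semantic splitting property. In exchange it uses Lindenbaum's lemma, and the canonical model of \K{} in place of the weak completeness of \K. For arbitrary sets of premises it needs no additional step, so compactness of all five logics is a corollary. For \MD{} and \MDe{} it needs none of the lemmas on realizations of compound formulas that \cite{Yang} takes from \cite{YV}. The second half of \cite{Yang}, on single-world semantics, builds on the completeness theorem and is not reproved here.

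Strong completeness could also be reached through normal forms, by the method of \cite{CIY}. In fact, when $\vee$ is in the language, Lemma \ref{lem:main} is equivalent to their existence. A normal form clearly gives the lemma. Conversely, let $S=\{\alpha\mid\alpha\vdash\phi\}$. The formulas that derive no finite disjunction of members of $S$ form a prime set disjoint from $S$. By the lemma, $\phi$ is not in this set, so $\phi$ is provably equivalent to such a disjunction. What our proof does not provide is an explicit list of the disjuncts, and for that the translation of \cite{Yang} remains the appropriate tool.

\end{document}
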